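\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\MCG}{{\mathcal{MCG}}}
\newcommand{\bdy}{{\partial}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\cB}{{\mathcal{B}}}
\newcommand{\cR}{{\mathcal{R}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{maincorollary}{Main Corollary}

\theoremstyle{definition}
\newtheorem*{define}{Definition}
\newtheorem*{claim}{Claim}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Cylindrical Sweeps and Finite Mapping Class Groups]{No Doubly Cylindrical Sweep Implies Finite Mapping Class Group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that only finitely many mapping classes of a Heegaard surface extend over both handlebodies, unless the surface can be swept out by subsurfaces that are {\em cylindrical} in both handlebodies. No such sweep exists when the handlebody distance is at least three, which is the best possible bound in terms of distance. The criterion also applies at distance two, and we give examples in every genus at least three.
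\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A Heegaard splitting presents a 3-manifold as two handlebodies glued together, and a complicated gluing should leave little room for symmetry. Hempel \cite{Hempel} measured the complexity of the gluing by a distance in the curve complex. Namazi \cite{Namazi} proved that if this distance exceeds a constant depending on the genus, then only finitely many mapping classes of the Heegaard surface extend over both handlebodies. Johnson \cite{Johnson} showed that distance four suffices and left distance three as an open problem. Zou \cite{Zou} has since announced finiteness at distance three. At distance at most one the group is always infinite, and at distance two it can be finite or infinite \cite{JR,IK,KT}, so the distance alone can say nothing more. Here we prove a finiteness theorem under a weaker hypothesis, which covers all splittings of distance at least three and also reaches into distance two.

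Let $M=H^+\cup_SH^-$ be a Heegaard splitting of genus $g$ of a closed orientable 3-manifold. A {\em meridian} of $H^\pm$ is an essential curve of $S$ that bounds a disk in $H^\pm$, and $\Delta^\pm$ is the set of meridians. The {\em handlebody distance} is the distance from $\Delta^+$ to $\Delta^-$ in the curve complex of $S$. The mapping classes of $S$ that extend over both handlebodies form a subgroup $\Gamma(H^+,H^-)$ of $\MCG(S)$, often called the Goeritz group. Extension defines a homomorphism
$$\Phi:\Gamma(H^+,H^-)\rightarrow\MCG(M).$$

Our hypothesis concerns compact subsurfaces $F\subset S$, which may be empty or disconnected. We call $F$ {\em reduced} if its boundary curves are essential and no three of them are parallel. Every $F$ has a {\em reduction} $[F]$, obtained by getting rid of disks and superfluous annuli (see section \ref{sec:prelim}). Two reduced subsurfaces are {\em adjacent} if they are $[F]$ and $[F\cup b]$, in either order, for some $F$ and some band $b$ attached to $F$. A {\em sweep} of $S$ is a sequence
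$$\emptyset=X_0,\ X_1,\ \ldots,\ X_n=S$$
of reduced subsurfaces in which consecutive members are adjacent. For example, the sublevel sets of a generic Morse function on $S$ give a sweep.

\begin{define}
A subsurface $F$ of the boundary of a handlebody $H$ is {\em cylindrical} in $H$ if either
\begin{itemize}
\item[(i)] some meridian of $H$ meets $\bdy F$ in at most two points, or
\item[(ii)] some essential annulus in $H$ has one boundary curve inside $F$ and the other outside $F$.
\end{itemize}
A subsurface of $S$ is {\em doubly cylindrical} if it is cylindrical in both $H^+$ and $H^-$. A sweep is {\em doubly cylindrical} if all of its members are.
\end{define}

\begin{maintheorem}
Let $M=H^+\cup_SH^-$ be a Heegaard splitting of genus $g\geq2$ of a closed orientable 3-manifold. If $S$ has no doubly cylindrical sweep, then $\Phi$ is injective, and the groups $\Gamma(H^+,H^-)$ and $\MCG(M)$ are finite.
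\end{maintheorem}

To apply the theorem, it is enough to obstruct one stage through which every sweep must pass. The handlebody distance obstructs the very first stage, but any other will do.

\begin{maincorollary}
The conclusions of the Main Theorem hold in each of the following cases.
\begin{enumerate}
\item The handlebody distance is at least $3$.
\item For some $k\in\{0,\ldots,2g-2\}$, no reduced subsurface $X\neq\emptyset,S$ with $\chi(X)=-k$ is doubly cylindrical.
\end{enumerate}
\end{maincorollary}

\begin{proof}
The first nonempty member of a sweep is an annulus, the last proper member is the complement of an annulus, and the Euler characteristic changes by at most one at each step. So every sweep has a nonempty proper member with $\chi=-k$. This gives (2).

For (1), suppose that an annulus with core $\gamma$ is cylindrical in a handlebody. We show that $\gamma$ is disjoint from a meridian. In case (i), some meridian $\alpha$ meets $\gamma$ at most once. If it meets $\gamma$ once, the boundary of a neighborhood of $\alpha\cup\gamma$ is a meridian disjoint from $\gamma$. In case (ii), $\gamma$ is a boundary curve of an essential annulus, and boundary compressing that annulus gives a meridian disjoint from $\gamma$. Hence the first annulus of a doubly cylindrical sweep would show that the distance is at most $2$.
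\end{proof}

\begin{remark}
In the splitting induced by an open book, a page is doubly cylindrical and has Euler characteristic $1-g$. The case $k=g-1$ says that every splitting with $\Gamma(H^+,H^-)$ infinite shares this feature: some multicurve cuts $S$ into two doubly cylindrical halves of equal Euler characteristic.

In section \ref{sec:two} we construct, for each $g\geq3$, splittings of distance two with no doubly cylindrical sweep. For $g\geq4$ they satisfy neither (1) nor (2). We do not prove a converse of the Main Theorem. Minsky's question \cite{Gordon} of exactly when $\Gamma(H^+,H^-)$ is finite therefore remains open for those splittings of distance two that have a doubly cylindrical sweep.
\end{remark}

The proof compares two sweepouts of $M$, in the manner of Rubinstein and Scharlemann \cite{RS}. From Johnson \cite{Johnson} we take the idea of following an isotopy of $S$ while keeping a projection of the moving surface onto the fixed one. We keep the projection under a more flexible condition than his, in which the spines may be chosen afresh at each moment. We do not try to show that this condition never fails. Instead we steer around the failures, using a fixed point theorem, and find that only a doubly cylindrical sweep can block the way.

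Zou's approach to distance three uses invariant laminations, and we do not rely on it. (We were unable to verify Lemma 2.2 of \cite{Zou}, which asserts that a short transversal meets the stable lamination at most once.) Other sufficient conditions for finiteness at distance two are the locally large condition of Zou and Qiu \cite{ZQ}, and the double rectangle condition of Lustig and Moriah \cite{LM}, generalized by Koda and Takao \cite{KT}. We make no claim about how the latter compares with ours.

Throughout, $g\geq2$ and we work in the smooth category.


\section{Preliminaries}
\label{sec:prelim}

We begin with the reduction of a subsurface $F\subset S$. Each maximal disk bounded by an inessential curve of $\bdy F$ is added to $F$ or removed from $F$, whichever erases that curve. Then, as long as three consecutive boundary curves are parallel, we discard the annulus of $F$ lying between two of them. The result is $[F]$, and it is considered up to isotopy. We say that $F$ {\em carries} an essential loop if the loop is freely homotopic into $F$. We will use the following elementary facts.
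\begin{itemize}
\item $F$ and $[F]$ carry the same loops, and a reduced subsurface is determined by the loops that it carries. Reduction commutes with taking the complement.
\item If $F$ is cylindrical in $H$, then so are $[F]$ and the complement of $F$. The subsurfaces $\emptyset$ and $S$ are cylindrical, by (i).
\item The Euler characteristics of adjacent subsurfaces differ by at most one. The nonempty subsurfaces adjacent to $\emptyset$ are the essential annuli.
\end{itemize}

We also need four known theorems.

\begin{theorem}[Waldhausen \cite{Wald}]
\label{wald}
Let $P$ be a connected, properly embedded, $\pi_1$-injective surface in $S\times[0,1]$, other than a sphere. If $P$ is closed, it is isotopic to a level surface. If $\emptyset\neq\bdy P\subset S\times\{0\}$, it is parallel to a subsurface of $S\times\{0\}$.
\end{theorem}

\begin{theorem}[Haken \cite{Haken}; Hempel \cite{Hempel}, see also Thompson \cite{Thomp}]
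\label{tori}
If the handlebody distance is at least $2$, then $M$ is irreducible, and any incompressible torus in $M$ can be isotoped to meet each handlebody in a nonempty union of essential annuli.
\end{theorem}

The next theorem follows from Perelman's proof of geometrization, together with \cite{GMT} for hyperbolic manifolds and \cite{Joha,BO,McC} for Seifert fibered ones. See \cite{HM} for an account.

\begin{theorem}
\label{finite}
A closed orientable irreducible 3-manifold with no incompressible torus has finite mapping class group.
\end{theorem}

\begin{theorem}[Browder \cite{Browder}]
\label{browder}
Let $R\subset\RR^n$ be compact and convex, and let $G:[0,1]\times R\to R$ be continuous. Then $\{(r,x):G(r,x)=x\}$ contains a connected set that meets both $\{0\}\times R$ and $\{1\}\times R$.
\end{theorem}

Our hypothesis already restricts the topology of $M$.

\begin{lemma}
\label{atoroidal}
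If $S$ has no doubly cylindrical sweep, then the handlebody distance is at least $2$ and $\MCG(M)$ is finite.
\end{lemma}

\begin{proof}
Suppose that a meridian of $H^+$ and a meridian of $H^-$ are disjoint or equal. Take a generic Morse function on $S$ that has each of them as a component of a level set. Its sublevel sets give a sweep that satisfies (i) in both handlebodies. So the distance is at least $2$, and $M$ is irreducible.

By theorem \ref{finite}, it remains to exclude an incompressible torus. Position such a torus as in theorem \ref{tori}, and let $\gamma_1,\ldots,\gamma_{2n}$ be its curves of intersection with $S$, in cyclic order on the torus. Build up $S$ as follows. First add annular neighborhoods of the odd curves, one at a time. Next attach handles, one at a time, until only annular neighborhoods of the even curves are missing. Finally add these annuli, one at a time. The reductions form a sweep. At each nonempty proper stage, some $\gamma_i$ is on one side of the boundary of the subsurface while both of its neighbors are on the other side. The two annuli of the torus that meet along $\gamma_i$ lie in different handlebodies, so (ii) holds in both. This contradicts the hypothesis.
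\end{proof}

A {\em spine} of a handlebody is a graph in its interior of which it is a regular neighborhood. Let $M=J^+\cup_{S'}J^-$ be a second splitting of genus $g$, and put $Q^\pm=H^\pm\cap J^\pm$.

\begin{define}
The surface $S'$ is {\em aligned} with $S$ if the interior of $Q^+$ contains a spine $K^+$ of $H^+$ and the interior of $Q^-$ contains a spine $K^-$ of $H^-$.
\end{define}

In that case $S'$ lies in $N=M-(K^+\cup K^-)\cong S\times\RR$, and we have a projection $\pi:S'\to S$. The first two parts of the next lemma adapt an argument of Johnson \cite{Johnson}.

\begin{lemma}
\label{aligned}
Suppose that $S'$ is aligned with $S$.
\begin{enumerate}
\item The map $\pi$ is an orientation preserving homotopy equivalence, and $K^\pm$ is a spine of $J^\pm$.
\item The homotopy class of $\pi$ can be computed from either spine alone, and does not depend on the choice of spines.
\item If $S'$ is transverse to $S$, then $\pi$ takes $[S'\cap H^+]$ to $[S\cap J^-]$.
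\end{enumerate}
\end{lemma}

\begin{proof}
Since $S'$ separates the ends of $N$, the map $\pi$ has degree one. The two surfaces have the same genus, so $\pi$ is a homotopy equivalence. By theorem \ref{wald}, $S'$ is isotopic in $N$ to a level. This gives (1).

Let $\Sigma\subset Q^+$ be the boundary of a thin regular neighborhood of $K^+$. It is parallel to $S'$ in $J^+-K^+$ and to $S$ in $H^+-K^+$. Both of these regions lie in $N$, so $\pi$ is homotopic to the resulting composition $S'\to\Sigma\to S$. This description does not involve $K^-$. There is a similar one that does not involve $K^+$, and (2) follows.

For (3), take an essential loop in the interior of $S'\cap H^+$. Homotope it, within $J^--K^-\cong S'\times[0,1)$, until it is close to $K^-$ and hence inside $H^-$. Make the homotopy transverse to $S$. The preimage of $S$ separates the two ends of the domain annulus, so it contains a core circle. Thus our loop is homotopic in $N$ to a loop in $S\cap J^-$. Conversely, a loop in $S\cap J^-$ can be homotoped within $H^+-K^+$ until it is close to $K^+$. The same argument shows that it is homotopic in $N$ to a loop in $S'\cap H^+$. So the two subsurfaces carry the same loops.
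\end{proof}


\section{Proof of the Main Theorem}
\label{sec:proof}

Assume that $S$ has no doubly cylindrical sweep. By lemma \ref{atoroidal}, we only have to show that $\Phi$ is injective. Suppose that $\phi\neq1$ is in its kernel. Then there is an isotopy $h_r$ of $M$, $0\leq r\leq1$, such that $h_0$ is the identity and $h_1$ preserves each handlebody and induces $\phi$ on $S$.

The following lemma says what it takes to destroy an alignment. We assume it for now and prove it at the end of the section. A {\em bigon} is a disk whose boundary is the union of an arc in $S$ and an arc in $S'$, and whose interior misses both surfaces.

\begin{lemma}
\label{block}
Let $S'$ be aligned with $S$ and transverse to it. If a bigon in $Q^+$ meets every spine of $H^+$ that lies in the interior of $Q^+$, then $[S\cap J^-]$ is cylindrical in $H^+$. The same holds with $Q^-$ and $H^-$ in place of $Q^+$ and $H^+$.
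\end{lemma}

\vspace{.2cm}
\noindent
{\it A three-parameter family.}
Choose a sweepout $f:M\to[-1,1]$. Thus $L^\pm=f^{-1}(\pm1)$ is a spine of $H^\pm$, and $f$ is the projection of a product structure $S\times(-1,1)$ on the complement of the spines, with $S=f^{-1}(0)$. We take the levels near $L^\pm$ to bound standard thin neighborhoods. Put
$$S_t=f^{-1}(t),\qquad H_t^+=f^{-1}[t,1],\qquad H_t^-=f^{-1}[-1,t].$$
To a parameter $p=(r,s,t)$ we associate the two splittings
$$S_p=S_t,\quad H_p^\pm=H_t^\pm\qquad\text{and}\qquad S'_p=h_r(S_s),\quad J_p^\pm=h_r(H_s^\pm),$$
and we write $Q_p^\pm=H_p^\pm\cap J_p^\pm$. The product structure and $h_r$ identify both $S_p$ and $S'_p$ with $S$.

Let $A^\pm$ be the set of $p$ for which the interior of $Q_p^\pm$ contains a spine of $H_p^\pm$. These sets are open, because the same spine serves for all nearby parameters. On $U=A^+\cap A^-$ the surfaces are aligned, and by lemma \ref{aligned} the projection $S'_p\to S_p$ defines a locally constant function $\mu:U\to\MCG(S)$.

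We now perturb the isotopy slightly, without keeping its ends fixed. We arrange the following for all $r$, with suitable constants $0<s_0<1$ and $0<t_0<t_1<1$.
\begin{itemize}
\item[(G1)] If $|t|\leq t_0$, then $(r,-s_0,t)\in A^+$ and $(r,s_0,t)\in A^-$.
\item[(G2)] If $s=\pm s_0$, then $h_r(S_s)$ meets each of $H^+_{t_0}$ and $H^-_{-t_0}$ within the interior of an annulus of $h_r(S_s)$.
\item[(G3)] If $|s|\leq s_0$, then $h_r(S_s)$ meets each of $H^+_{t_1}$ and $H^-_{-t_1}$ within the interior of a disk of $h_r(S_s)$.
\item[(G4)] For $p$ in the box $\cB=[0,1]\times[-s_0,s_0]\times[-t_1,t_1]$, the tangencies of $S'_p$ with $S_p$ are modeled on the graphs of $\pm x^{k+1}\pm y^2$ with $k\geq1$, and the sum of their multiplicities $k$ is at most $3$. The parameters at which the sum is at least $j$ form a set of codimension at least $j$.
\end{itemize}
To achieve this, first make $h_r(L^+\cup L^-)$ meet $L^+\cup L^-$, for each $r$, in at most one point, interior to an edge. By compactness there is $t_0$ such that, for each $r$, the part of $h_r(L^\pm)$ on which $|f|\geq t_0$ lies in a compact arc in the interior of an edge. Also, for each $r$, a small perturbation of $L^\pm$ is a spine of $H^\pm_{\pm t_0}$ that misses $h_r(L^\mp)$. By compactness again, (G1) and (G2) hold when $s_0$ is close enough to $1$. Next make each $h_r(S_s)$ with $|s|\leq s_0$ meet $L^+\cup L^-$ in a finite set. Then (G3) holds when $t_1$ is close enough to $1$. Each of these conditions survives further small perturbations. Finally, (G4) is the usual general position for the two-parameter family of functions $f\circ h_r|_{S_s}$ on $S$ (see \cite{Cerf}). Any small perturbation of that family, on the range in question, is induced by a perturbation of $h_r$. From now on all parameters lie in $\cB$.

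For $r=0$ and $r=1$, the surface $h_r(S)$ is close to $S$. So $L^+$ is in the interior of $J_p^+$ when $s\leq0$, and $L^-$ is in the interior of $J_p^-$ when $s\geq0$. Hence these two faces of $\cB$ lie in $A^+\cup A^-$. At a point of $U$ on either face we may compute $\mu$ from that spine alone, by lemma \ref{aligned}(2), and we get the same value as at $(r,0,0)$. Thus
\begin{equation}
\label{ends}
\mu=1\ \text{ on }\ U\cap\{r=0\},\qquad\mu=\phi\ \text{ on }\ U\cap\{r=1\}.
\end{equation}

\vspace{.2cm}
\noindent
{\it Steering.}
Let $\cR$ consist of all essential annuli, together with all subsurfaces that can be reached from $\emptyset$ by a sequence of adjacent doubly cylindrical subsurfaces. By hypothesis, $\cR$ contains neither $S$ nor the complement of an annulus. A doubly cylindrical annulus can itself be reached from $\emptyset$, so we have:
\begin{itemize}
\item[(R)] If $X\in\cR$ and $X'$ are adjacent and both are doubly cylindrical, then $X'\in\cR$.
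\end{itemize}

Call $p$ {\em regular} if $S'_p$ is transverse to $S_p$. For such $p$, let
$$X(p)=[S'_p\cap H_p^+],$$
regarded as a subsurface of $S$. Let $\Theta_0$ be the closure of the set of regular $p$ with $X(p)\in\cR$, and let $\Theta_1$ be the closure of the set of the other regular parameters. These two sets cover $\cB$. Put $\Theta=\Theta_0\cap\Theta_1$.

By (G3), $X(p)=\emptyset$ near the face $t=t_1$, and $X(p)=S$ near the face $t=-t_1$. By (G2), $X(p)$ is empty or an annulus near any point with $s=\pm s_0$ and $t\geq t_0$. Likewise it is $S$ or the complement of an annulus near any point with $s=\pm s_0$ and $t\leq-t_0$. So $\Theta$ meets the faces $s=\pm s_0$ only where $|t|<t_0$. By (G1), the closed set $\Theta-A^\pm$ is then disjoint from the face $s=\mp s_0$.

\begin{claim}
There is a point $p\notin A^+\cup A^-$ which is a limit of points of $\Theta\cap\mu^{-1}(1)$.
\end{claim}

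\begin{proof}
Choose continuous functions $u_\pm:\cB\to[0,1]$ such that $u_\pm$ vanishes exactly on $\Theta-A^\pm$ and equals $1$ on the face $s=\mp s_0$. Define $\psi:\cB\to\RR^2$ by
$$\psi=\bigl(u_+-u_-,\ \dist(\cdot,\Theta_0)-\dist(\cdot,\Theta_1)\bigr).$$
For each $r$, this is a vector field on the rectangle of pairs $x=(s,t)$, and it points outward across none of the four sides. Let $G(r,x)$ be the point of the rectangle nearest to $x+\psi(r,x)$. Then $G(r,x)=x$ exactly when $\psi(r,x)=0$. By theorem \ref{browder}, there is a connected set $Z$ of zeros of $\psi$ that meets both $r=0$ and $r=1$.

The second coordinate of $\psi$ shows that $Z\subset\Theta$. The first then shows that each point of $Z$ lies in both of $A^+$ and $A^-$ or in neither. So the points of $Z$ with $r=0$ or $r=1$ lie in $U$. By \eqref{ends}, $Z\cap\mu^{-1}(1)$ is a nonempty proper subset of $Z$, and it is open in $Z$. It therefore has a limit point $p\in Z$ that does not belong to it. Since $\mu$ is locally constant on $U$, we have $p\notin U$. Hence $p$ lies in neither $A^+$ nor $A^-$.
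\end{proof}

\noindent
{\it The tangencies at $p$.}
Surround the tangencies of $S'_p$ with $S_p$ by small disjoint balls $B_i$. For $q$ close to $p$, an ambient isotopy takes $S_q$ to $S_p$ and, outside the balls, takes $S'_q$ to $S'_p$. In each ball we may take $H_q^+=\{z\geq0\}$, and $S'_q$ is the graph of a small deformation of $\pm x^{k+1}\pm y^2$, where $k\leq3$.

For regular $q$, the surfaces therefore meet in $B_i$ in some unnested circles and at most two arcs. We remove the circles by an isotopy of $S'_q$ inside $B_i$. This changes each of $Q_q^\pm$ only by an isotopy, by deleting ball components, or by filling in neighborhoods of arcs. So it affects neither the existence of spines in $Q_q^\pm$ nor the reductions of $S'_q\cap H_q^+$ and $S_q\cap J_q^-$. We suppress these circles from now on.

Call a tangency a {\em saddle} if there are two arcs in its ball. The arcs can join their four endpoints in two ways, which we call the {\em resolutions} of the saddle. By (G4) there are at most three saddles. Coorient both surfaces toward their positive handlebodies. A saddle is {\em parallel} if the coorientations agree there, and {\em opposing} otherwise.

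At an opposing saddle with graph $z=v(x,y)$, the sets $Q_q^+$ and $Q_q^-$ are given by $0\leq z\leq v$ and $v\leq z\leq0$. One of them meets the ball in two wedges. The other passes through the ball as a $1$-handle whose cocore is a bigon, and we call this a {\em neck}. In any ball where $Q_q^\pm$ has no neck, a graph in $Q_q^\pm$ can be pushed out of the ball within $Q_q^\pm$. The same is true at a neck, if the graph misses the bigon. A spine in $Q_q^\pm$ that misses all the balls gives a spine in $Q_p^\pm$. Since $p\notin A^+\cup A^-$, we conclude:
\begin{itemize}
\item[(N)] For regular $q$ close to $p$, every spine of $H_q^\pm$ in the interior of $Q_q^\pm$ meets the bigon of some neck of $Q_q^\pm$.
\end{itemize}

Take a point of $\Theta\cap\mu^{-1}(1)$ close to $p$, and a small convex neighborhood of it inside $\mu^{-1}(1)$. This neighborhood contains regular parameters with $X\in\cR$ and regular parameters with $X\notin\cR$. Joining two of them by a generic path, we find regular $q_0,q_1\in\mu^{-1}(1)$, separated by a single Morse tangency, with
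$$X(q_0)\in\cR,\qquad X(q_1)\notin\cR.$$
Then $X(q_0)$ and $X(q_1)$ are adjacent, and $q_0$ and $q_1$ differ in the resolution of exactly one saddle. By lemma \ref{aligned}(3),
\begin{equation}
\label{match}
X(q_i)=[S'_{q_i}\cap H^+_{q_i}]=[S_{q_i}\cap J^-_{q_i}],\qquad i=0,1.
\end{equation}

The saddle at which they differ is parallel. Indeed, at an opposing saddle $S'_q\cap H_q^+$ is given by $v\geq0$ and $S_q\cap J_q^-$ by $v\leq0$. A change of resolution removes a band from one of these and adds a band to the other. By \eqref{match}, each of $X(q_0)$ and $X(q_1)$ would then carry all the loops of the other, and they would be equal.

Since $q_i\in U$, (N) shows that $Q^+_{q_i}$ and $Q^-_{q_i}$ both have necks. These occur at different opposing saddles. Together with the parallel saddle, this accounts for three saddles, and there can be no more. So each of $Q^\pm_{q_i}$ has exactly one neck, and by (N) its bigon satisfies the hypothesis of lemma \ref{block}. That lemma and \eqref{match} show that $X(q_0)$ and $X(q_1)$ are both doubly cylindrical. This contradicts (R).

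The Main Theorem will now follow once we prove lemma \ref{block}.

\begin{proof}[Proof of lemma \ref{block}]
By symmetry it is enough to treat $H=H^+$. Put $X=[S\cap J^-]$. We may assume that $X\neq\emptyset,S$, so that some curve of $S\cap S'$ is essential. By lemma \ref{aligned}(1), a curve of $S\cap S'$ is essential in $S$ exactly when it is essential in $S'$.

Let $F=S'\cap H$. It divides $H$ into a {\em positive} side $Q^+$ and a negative side. Call a spine of $H$ {\em positive} if it lies in the interior of the positive side. We will consider surfaces $\Omega\subset H$, with interior disjoint from $F\cup S$, of three kinds: a bigon, an annulus with one boundary curve on $F$ and the other on $S$, or a disk with boundary on $F$. We say that $\Omega$ {\em blocks} $F$ if it meets every positive spine. By hypothesis there is a blocking bigon.

\vspace{.2cm}
\noindent
{\it Removing inessential curves.}
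Suppose that some boundary curve of $F$ or of $\Omega$ lies on $S$ and is inessential there. Take an innermost such curve $e$, bounding a disk $E\subset S$. Take a thin collar $E\times[0,1]$ in $H$ that misses $K^+$ and near which $F$ and $\Omega$ are vertical. Cap off $e$ by replacing $e\times[0,1]$ with $E\times\{1\}$.

If $e\subset\bdy\Omega$, this turns the annulus $\Omega$ into a disk. If $e\subset\bdy F$, it changes $F$. We keep the signs of the sides unchanged outside $E\times[0,1]$, so that $K^+$ stays positive. In this case $\Omega$ needs adjusting only if it is a bigon whose arc $a=\Omega\cap S$ meets $E$. There are three possibilities.
\begin{itemize}
\item[(a)] If $a\subset E$, we cut off the part of $\Omega$ in the collar. We get a disk with boundary on the new $F$.
\item[(b)] If $a\cap E=\bdy a$, we add to $\Omega$ the vertical rectangle over an arc of $E$ joining the ends of $a$. We get an annulus from the new $F$ to $S$.
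\item[(c)] If $a\cap E$ is one endpoint of $a$, we add the vertical rectangle over an arc from that point to the center of $E$. We get a disk with a free vertical edge.
\end{itemize}
In every case, a spine that is positive for the new $F$ and misses the new $\Omega$ can be pushed horizontally out of $E\times[0,1]$, parallel to the rectangle if there is one. It is then positive for the old $F$ and misses the old $\Omega$. So the new $\Omega$ still meets every positive spine. In particular (c) cannot occur, because there we could slide $K^+$ off $\Omega$ across the free edge.

After finitely many steps we have a surface $\hat F$, blocked by some $\Omega$ of one of the three kinds, such that all the boundary curves of $\hat F$ and $\Omega$ that lie on $S$ are essential.

\vspace{.2cm}
\noindent
{\it The region containing $K^+$.}
A component of $F$ that lies in a disk of $S'$ has been capped off to a sphere. Any other component has been capped off to a copy of an essential subsurface of $S'$ with nonempty boundary, and this copy is $\pi_1$-injective in $H-K^+\subset N$. By theorem \ref{wald}, it is parallel in $H-K^+$ to a subsurface of $S$.

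Let $V$ be obtained from $H$ by removing the outermost of these regions of parallelism. Let $P=\hat F\cap\bdy V$, and let $P_0\subset S$ be the subsurface to which $P$ is parallel. Then $(V,P)$ is homeomorphic to $(H,P_0)$ by a map that is the identity on $V\cap S$, and every spine of $V$ is a spine of $H$. The component of $H-\hat F$ containing $K^+$ is what remains of $V-P$ after removing some balls, bounded by spheres of $\hat F$. Since $\Omega$ meets $K^+$, it lies in the closure of this component.

We check that $[P_0]=X$. A loop in $P_0$ is homotopic in $N$ to a loop in $P$, and hence to a loop in $S'\cap H^+$. By lemma \ref{aligned}(3) it is carried by $X$. Conversely, $S-P_0$ borders the positive side of $\hat F$, so outside the disks $E$ it lies in $J^+$. These disks miss $\bdy P_0$. Hence every essential loop of $S\cap J^-$ is carried by $P_0$.

\vspace{.2cm}
\noindent
{\it The blocking surface is essential.}
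If a boundary curve of $\Omega$ lies on a sphere of $\hat F$, add to $\Omega$ a disk of that sphere. Now $\Omega$ is a sphere in $V$, or a properly embedded disk or annulus in $V$. If it were a sphere or were boundary parallel, some spine of $V$ would miss it. Pushing that spine out of the balls, we would get a positive spine missing $\Omega$, which is impossible.

So if $\Omega$ is a disk, then $\bdy\Omega$ is a meridian of $V$, and it meets $\bdy P$ in at most two points. If $\Omega$ is a compressible annulus, its boundary curve on $S$ is a meridian disjoint from $\bdy P$. Otherwise $\Omega$ is an essential annulus, with one boundary curve inside $P$ and the other outside. In each case $P$ is cylindrical in $V$. Hence $P_0$ is cylindrical in $H$, and so is $X=[P_0]$.
\end{proof}


\section{Splittings of Distance Two}
\label{sec:two}

We finish by showing that the hypothesis of the Main Theorem is strictly weaker than distance at least three. The examples come from regluing by a pseudo-Anosov map of a subsurface, a familiar device that is also used in \cite{Zou}. They are close in spirit to the locally large splittings of \cite{ZQ}.

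Let $W\subset S$ be a connected essential subsurface with $\chi(W)\leq-2$. A curve {\em cuts} $W$ if it cannot be isotoped off $W$. For curves $\alpha$ and $\beta$ that cut $W$, let $d_W(\alpha,\beta)$ be the diameter of the union of their projections to the arc and curve graph of $W$ \cite{MM2}. Distance in that graph is bounded in terms of intersection number, so there is a universal constant $C$ with $d_W(\alpha,\beta)\leq C$ whenever $i(\alpha,\beta)\leq2$. Call $W$ {\em full} for a handlebody if every essential disk or annulus in the handlebody has a boundary curve that cuts $W$.

\begin{theorem}
\label{local}
Suppose that $W$ is full for both $H^+$ and $H^-$, and that $d_W(\alpha,\beta)>4C$ for all $\alpha\in\Delta^+$ and $\beta\in\Delta^-$. Then $S$ has no doubly cylindrical sweep.
\end{theorem}

\begin{proof}
Every sweep has a member $X$ with a boundary curve $c$ that cuts $W$. Otherwise $W$ would lie outside one member and inside an adjacent one, and their Euler characteristics would differ by at least $|\chi(W)|\geq2$.

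Suppose that $X$ is cylindrical in $H^+$. In case (i), some $\alpha\in\Delta^+$ has $d_W(\alpha,c)\leq C$. In case (ii), a boundary curve of the annulus cuts $W$ and is disjoint both from $c$ and from some $\alpha\in\Delta^+$, so $d_W(\alpha,c)\leq2C$. The same applies to $H^-$. If $X$ were doubly cylindrical, we would have $d_W(\alpha,\beta)\leq4C$ for some $\alpha\in\Delta^+$ and $\beta\in\Delta^-$.
\end{proof}

\begin{theorem}
For every $g\geq3$ there are splittings of genus $g$ and distance exactly $2$ with no doubly cylindrical sweep. They can be chosen so that a meridian of $H^+$ and a meridian of $H^-$ both miss a subsurface of genus $g-2$.
\end{theorem}

\begin{proof}
Let $V$ be a handlebody of genus $g-1$. There are curves in $\bdy V$ arbitrarily far from its meridians \cite{Hempel}, so we can choose a one-holed torus $W_0\subset\bdy V$ whose boundary $c$ is at distance at least $3$ from all of them. In particular every meridian of $V$ crosses $c$ at least four times. Form $H$ by attaching a $1$-handle to $V$ with both feet in $W_0$. Let $m$ be the boundary of the cocore of the handle, and let $W\subset\bdy H$ be the genus two subsurface bounded by $c$ that contains $m$.

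We first show that every meridian $\alpha$ of $H$ cuts $W$, and that its projection contains an arc or curve disjoint from $m$. Put $\alpha$, $m$ and $c$ in minimal position. If $\alpha$ misses $m$, it must cut $W$, since otherwise it is a meridian of $V$ disjoint from $c$. If $\alpha$ meets $m$, consider a disk bounded by $\alpha$ and an outermost subdisk cut off from it by the cocore. This gives an arc $w\subset\alpha$ with both ends on the same foot of the handle, which closes up across that foot to a curve bounding a disk in $V$. That curve is essential in $\bdy V$. If it were not, $w$ would enclose the other foot, and every arc of $\alpha$ leaving the other foot would end on the first. The first foot would then carry more endpoints than the second, which is absurd. So $w$ crosses $c$ at least four times, and it contains an arc of $\alpha\cap W$ disjoint from $m$.

Next, suppose that an essential annulus in $H$ has boundary disjoint from $W$. After an isotopy it misses the cocore and so lies in $V$. It is not essential in $V$, because its boundary would then be disjoint both from $c$ and from a meridian of $V$. So it is parallel to an annulus in $\bdy V$. That annulus cannot contain $W_0$, and hence misses it. Our annulus is then boundary parallel in $H$, a contradiction.

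Thus $W$ is full for $H$, and the meridians of $H$ project to a bounded subset of the arc and curve graph of $W$. Let $\theta$ be a homeomorphism of $\bdy H$ that is pseudo-Anosov on $W$ and the identity elsewhere, and glue two copies of $H$ by $\theta^n$. Since $d_W(m,\theta^n(m))\to\infty$ by \cite{MM1}, theorem \ref{local} applies for all large $n$. The meridians $m$ and $\theta^n(m)$ both miss the complement of $W$, so the distance is at most $2$. It is exactly $2$ by lemma \ref{atoroidal}.
\end{proof}

In these examples every subsurface that is disjoint from $W$, or contains $W$, is doubly cylindrical. When $g\geq4$, such subsurfaces realize every Euler characteristic from $0$ to $2-2g$. So neither case of the Main Corollary applies to them, although the Main Theorem does.


\end{document}
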